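\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Fermi--Ulam models with finitely many velocity jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Fermi--Ulam ping pongs whose wall motion is piecewise $C^2$, with any finite number of velocity jumps per period. At high energy the dynamics is close to a piecewise affine map which is quasi-periodic in the action. Suppose that its linear part is hyperbolic and that no two jumps are conjugate. We prove that the escaping orbits then have zero measure and full Hausdorff dimension. If the acceleration of the wall is piecewise H\"older, almost every orbit also falls below a fixed energy. An example shows that the condition on conjugate jumps cannot be dropped. In the elliptic case we find walls with a single jump for which all initial conditions outside a set of finite measure escape.
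\end{abstract}
\maketitle

\section{History and introduction}

A ball bounces elastically between a fixed wall and a periodically moving one. Ulam \cite{U} proposed this system as a model for the acceleration mechanism of Fermi \cite{F}, and asked whether the speed of the ball can tend to infinity. Such orbits are called \emph{escaping}. For a smooth wall KAM theory excludes them \cite{LL}. Zharnitsky \cite{Z} showed that they can exist when the velocity of the wall has jumps.

De Simoi and Dolgopyat \cite{DSD} treated the motions which have one jump per period and are otherwise sufficiently smooth. They showed that the high energy dynamics is close to a sawtooth map of the two-torus. If that map is hyperbolic, the escaping set has zero measure and full dimension, and almost every orbit falls below a fixed energy. If it is elliptic, the escaping set may have infinite measure. Li \cite{Li} later found a sequence of elliptic parameters for which this set is null. Ergodicity for convex motions with one jump is proved in \cite{DSD2} under a complexity assumption, and a model with gravity is studied in \cite{Zh}. Dong and Zhou \cite{DZ} proved recurrence for piecewise linear motions with two jumps in resonance.

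In these works the limiting map is periodic in the action. With two or more jumps this requires an arithmetic coincidence, and in general the ball moves through a quasi-periodic environment.

Our main result extends the measure, threshold and dimension theorems of \cite{DSD} to any finite number of jumps. It needs no arithmetic or complexity assumption and only two derivatives of the wall motion (slightly more for the threshold). There is one new hypothesis, the absence of conjugate jumps. It holds automatically in the hyperbolic case of \cite{DSD}, and without it a hyperbolic wall can have an escaping set of infinite measure. We also strengthen the elliptic result of \cite{DSD}: for certain walls with one jump, the escaping set has a complement of finite measure. We do not extend the Brownian limit theorem of \cite{DSD}, and we do not settle the general elliptic case.

\section{Results}

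Let $\ell(t)>0$ be the distance between the walls. We assume that $\ell$ is continuous, has period $1$, and is $C^2$ on each closed interval $[t_{j-1},t_j]$, where $0=t_0<\dots<t_k=1$. Put $t_{j+k}=t_j+1$. The times $t_j$, $j\in\Z$, are called \emph{corners}. The ball has position $q\in[0,\ell(t)]$ and velocity $v$. We give the initial conditions at time $0$ the measure $\mes=dq\,dv$, and write $\cE$ for the set of those with $|v(t)|\to\infty$.

Define
\[
J=\int_0^1\ell^{-2}dt,\qquad s(t)=\frac1J\int_0^t\ell^{-2}dt',\qquad s_j=s(t_j),
\]
\[
\alpha_j=s_j-s_{j-1},\qquad \Delta_j=J\ell(t_j)\big(\dot\ell(t_j^+)-\dot\ell(t_j^-)\big).
\]
We use the coordinates
\begin{equation}\label{coord}
x=\frac q{2\ell}\bmod 1,\qquad I=\frac J2(\ell v-q\dot\ell).
\end{equation}
They identify the phase space with the cylinder $\T\times\R$ modulo $(x,I)\mapsto(-x,-I)$. The measure $\mes$ becomes a multiple of area, and $|v|\to\infty$ if and only if $|I|\to\infty$. We work on the cylinder itself. Let $\saw x$ be the representative of $x$ in $[-\frac12,\frac12)$, and put
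\[
\hat\Phi_j(x,I)=(x+\alpha_jI,\ I),\qquad T_j(x,I)=(x,\ I-\Delta_j\saw x).
\]
Let $F$ be the map from time $0^+$ to time $1^+$.

\begin{thm}\label{t1}
We have $F=T_k\Phi_k\cdots T_1\Phi_1$, where each $\Phi_j$ preserves area. The supremum and the Lipschitz constant of $\Phi_j-\hat\Phi_j$ on $\{I\ge L\}$ tend to $0$ as $L\to\infty$.
\end{thm}

Let $\alpha=(\alpha_1,\dots,\alpha_k)$ and let $\G$ be the closure of $\R\alpha$ in $\T^k$. For $\omega\in\G$ put
\[
\hat\Phi_{j,\omega}=\hat\Phi_j+(\omega_j,0),\qquad \hat F_\omega=T_k\hat\Phi_{k,\omega}\cdots T_1\hat\Phi_{1,\omega}.
\]
Near a large height $L$ the map $F$ is close to a translate of $\hat F_{L\alpha}$. Through $\pi_\omega(x,I)=(x,\omega+I\alpha)$, all the maps $\hat F_\omega$ project to one map $\tilde F$ of the torus $\T\times\G$. This \emph{limiting map} is the composition of the shears
\[
(x,\omega)\mapsto(x+\omega_j,\omega),\qquad (x,\omega)\mapsto(x,\omega-\Delta_j\saw x\alpha),
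\]
so it preserves Haar measure. The linear part of $\hat F_\omega$ is
\[
A=B_k\cdots B_1,\qquad B_j=\begin{pmatrix}1&0\\-\Delta_j&1\end{pmatrix}\begin{pmatrix}1&\alpha_j\\0&1\end{pmatrix}.
\]
Two corners $t_i<t_j$ are \emph{conjugate} if the upper right entry of $B_j\cdots B_{i+1}$ is zero. In the hyperbolic case our hypothesis is
\begin{equation}\tag{H}\label{H}
|\tr A|>2\quad\text{and no two corners are conjugate.}
\end{equation}

\begin{exm}
For $k=1$, $\tilde F$ is the sawtooth map with parameter $\Delta=\Delta_1$, and \eqref{H} says exactly that $\Delta\notin[0,4]$. For any $k$, \eqref{H} holds if all $\Delta_j\le0$ and one of them is negative. Each conjugacy is a polynomial equation in the $\alpha_j$ and $\Delta_j$ which fails when all $\Delta_j=0$. So \eqref{H} holds for all hyperbolic parameters outside countably many algebraic hypersurfaces.
\end{exm}

\begin{thm}\label{t2}
Under \eqref{H}, the map $\tilde F$ is ergodic.
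\end{thm}

For $k=1$ this is due to Vaienti \cite{V}; see also \cite{C}. We turn to the growth of energy, starting with the elliptic case.

\begin{thm}\label{t3}
Let $k=1$, $\Delta=3$ and $\ell\in C^\infty[0,1]$.
\begin{enumerate}[(a)]
\item If $\ddot\ell(0^+)\ne\ddot\ell(0^-)$, then $\cE$ has density one:
\[
\lim_{R\to\infty}\frac{\mes(\cE\cap\{|v|\le R\})}{\mes\{|v|\le R\}}=1.
\]
\item If $\ddot\ell(0^\pm)=\ell^{(3)}(0^\pm)=0$ and $\ell^{(4)}(0^+)\ne\ell^{(4)}(0^-)$, then the complement of $\cE$ has finite measure.
\end{enumerate}
\end{thm}

Such walls exist by Remark \ref{realize}. Under \eqref{H} the typical behavior is the opposite.

\begin{thm}\label{t4}
Assume \eqref{H}.
\begin{enumerate}[(a)]
\item $\mes(\cE)=0$.
\item If $\ddot\ell$ is H\"older between corners, there is a constant $C$ such that $\liminf_{t\to\infty}|v(t)|\le C$ for almost every orbit.
\end{enumerate}
\end{thm}

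Nevertheless, every slowly varying history of the energy occurs on a set of large dimension.

\begin{thm}\label{t5}
Assume \eqref{H}. For every $\eps>0$ there are $c,L,R>0$ with the following property. If $I_n^*\ge L$ and $|I^*_{n+1}-I^*_n|\le c$ for all $n\ge0$, then
\[
\dim_H\{z:\ |I(F^nz)-I_n^*|\le R\text{ for all }n\ge0\}\ge2-\eps .
\]
In particular $\dim_H\cE=2$. The bounded orbits and the oscillatory orbits ($\liminf|v|<\limsup|v|=\infty$) also form sets of dimension $2$.
\end{thm}

With several jumps, the trace alone does not determine the outcome.

\begin{thm}\label{t6}
There is a piecewise $C^\infty$ wall with $|\tr A|=10/3$ and $\mes(\cE)=\infty$.
\end{thm}

Below, $|\cdot|$ denotes area or length.

\section{The period map}

The substitution \eqref{coord} is the classical rescaling of a box with a moving wall; see \cite{BK,Se}. Reflect the picture in the fixed wall, so that $q\in[-\ell,\ell]$ and $(q,v)$ is identified with $(-q,-v)$. A collision with the moving wall can then be written as $(\ell,v)\mapsto(-\ell,v-2\dot\ell)$. This changes neither $x$ nor $I$. Differentiating \eqref{coord} gives, between corners,
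\begin{equation}\label{ode}
\frac{dx}{ds}=I,\qquad\frac{dI}{ds}=-K(s)\saw x,\qquad K=J^2\ell^3\ddot\ell .
\end{equation}
At the corner $t_j$ the coordinates change by $T_j$. So $F=T_k\Phi_k\cdots T_1\Phi_1$, where $\Phi_j$ is the flow of \eqref{ode} from $s_{j-1}$ to $s_j$. In particular $I$ changes by a bounded amount in each period.

The motion is uniquely defined and preserves area until the ball hits the wall at a corner or reaches $(x,I)=(\frac12,0)$. The first event is null. For the second, cut a bounded time interval into $O(1/\eps)$ pieces of length at most $\eps$ with no corner inside. An orbit which reaches $(\frac12,0)$ during a given piece starts that piece in a set of area $O(\eps^2)$. So this event is null too, and almost every orbit is defined for all time in both directions.

It is useful to switch off the force at low energy. Let $V(x)=\saw x^2/2$ and $\chi(I)=\chi_0(I/L)$, where $\chi_0$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $\Phi_j^L$ be the flow of the Hamiltonian $I^2/2+\chi(I)K(s)V(x)$ from $s_{j-1}$ to $s_j$, and let
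\[
F_L=T_k\Phi^L_k\cdots T_1\Phi^L_1 .
\]
For $I\ge2L+C$ these maps agree with $\Phi_j$ and $F$. So Theorem \ref{t1} follows from the next lemma.

\begin{lem}\label{flight}
For large $L$, $\Phi_j^L$ is an area preserving homeomorphism of the cylinder. The supremum and the Lipschitz constant of $\Phi^L_j-\hat\Phi_j$ tend to $0$ as $L\to\infty$. If $K$ is H\"older, then $D\Phi^L_j$ is uniformly H\"older on all balls on which neither $x$ nor $x\circ\Phi^L_j$ takes the value $\frac12$. The same statements hold for the inverse maps.
\end{lem}

\begin{proof}
Points with $I\le L$ move freely. The other orbits keep $I>L$ and satisfy
\[
x'=I+\chi_IKV,\qquad I'=-\chi K\saw x .
\]
Thus $x'$ is continuous and varies by $O(1)$. The orbit crosses $x=\frac12$ transversally, at times $\tau_i$ with
\begin{equation}\label{gaps}
\tau_{i+1}-\tau_i=\frac{1+O(1/I)}{x'(\tau_i)} .
\end{equation}
Hence $\Phi_j^L$ is continuous and piecewise $C^1$. On $[\tau_i,\tau_{i+1}]$ the integral of $\saw x$ is $O(I^{-2})$, and $\chi K$ oscillates by $o(1)$ as $L\to\infty$. Summing over $i$, we see that $I$ varies by $o(1)$. This gives the bound on the supremum.

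Put $a=\chi_{II}KV$ and $b=\chi_IK\saw x$, which are $O(1/L)$. Between crossings the variational equations are
\[
\delta x'=b\,\delta x+(1+a)\delta I,\qquad \delta I'=-\chi K\,\delta x-b\,\delta I .
\]
At a crossing $\delta I$ jumps by $\chi K\,\delta x/x'$. Both operations preserve area. Define
\[
\Lambda(s)=\int_{s_{j-1}}^s\chi K\,ds'-\sum_{\tau_i\le s}\frac{\chi K}{x'}(\tau_i),\qquad w=\delta I+\Lambda\,\delta x .
\]
Then $w$ is continuous and
\begin{equation}\label{var}
\delta x'=b\,\delta x+(1+a)(w-\Lambda\delta x),\qquad w'=\Lambda\,\delta x'-b(w-\Lambda\delta x).
\end{equation}
By \eqref{gaps}, $\Lambda$ is, up to $O(1/L)$, the error of a Riemann sum of mesh $O(1/L)$ for an equicontinuous family of functions. So $\Lambda\to0$ uniformly, and \eqref{var} tends to the system $\delta x'=w$, $w'=0$. This gives the Lipschitz bound.

Now let $K$ be $\beta$-H\"older, and take two points at distance $\eps$ in one of the stated balls. Their orbits stay $O(\eps)$ apart and have the same number $O(I)$ of crossings. Corresponding crossing times differ by $O(\eps/I)$, and corresponding terms of the sum in $\Lambda$ differ by $O(\eps^\beta/I)$. So the coefficients of \eqref{var} differ by $O(\eps^\beta)$ in $L^1$, and the final values of $\Lambda$ differ by $O(\eps^\beta)$. Gronwall's inequality gives the H\"older bound. For the inverses, reverse time.
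\end{proof}

Theorems \ref{t3} and \ref{t6} need more terms. Write $X_h=(\partial_Ih,-\partial_xh)$ and
\[
b_1(y)=y^3-\tfrac14y,\qquad b_3(y)=y^5-\tfrac56y^3+\tfrac7{48}y .
\]

\begin{lem}\label{fine}
Let $K\in C^\infty[s_{j-1},s_j]$. There are a constant $c_j$ and functions $U_n(s,x)$, which are $C^{1,1}$ in $x\in\T$ and are polynomials in $\saw x$ of parity $(-1)^n$, such that for
\[
h(x,I)=\frac{c_j}{2I^2}+\sum_{n=1}^4\frac{U_n(s_{j-1},x)-U_n(s_j,x+\alpha_jI)}{I^n}
\]
we have $\Phi_j=\hat\Phi_j\circ(\mathrm{id}+X_h)+O(I^{-2})$. Here $U_1=-K\,b_1(\saw x)/6$.

If $K=K'=0$ at both endpoints, the error is $O(I^{-5})$. In that case $U_1=U_2=0$ and $U_3=-K''\,b_3(\saw x)/120$ at the endpoints.
\end{lem}

\begin{proof}
Define continuous functions $u_n(s,x)$ with zero mean in $x$ by
\[
u_1=-K\big(V-\tfrac1{24}\big),\qquad \partial_xu_{n+1}=-\partial_su_n-\tfrac12\partial_x\sum_{i=1}^{n-1}u_iu_{n-i}.
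\]
Let $U_n$ be the primitive of $u_n$ with zero mean. The parities and the stated values follow from the recursion. The function $u=P+\sum_{n\le5}u_nP^{-n}$ satisfies
\[
u_s+uu_x=-K\saw x+O(P^{-5}),
\]
and the remainder is a polynomial in $1/P$ with bounded coefficients. Define $P$ along an orbit by $I=u(s,x,P)$. Then \eqref{ode} gives $P'=O(P^{-5})$.

Let $\theta=x-\sum_{n\le5}nU_nP^{-n-1}$, so that $\theta_x=u_P$. We have
\[
\partial_x(\theta_s+u\theta_x)=\partial_P(u_s+uu_x)=O(P^{-6}).
\]
So, up to $O(P^{-5})$, the derivative of $\theta$ along the orbit equals the mean over $x$ of $\theta_s+u\theta_x$. Since $u_1u_2$ is odd, this mean is
\[
\int_\T uu_P\,dx=P-P^{-3}\int_\T u_1^2\,dx+O(P^{-5}).
\]
Hence, with $c_j=\iint u_1^2\,dx\,ds$, the flow is
\[
(\theta,P)\mapsto(\theta+\alpha_jP-c_jP^{-3},\ P)+O(P^{-5}).
\]
At either endpoint, the change $(x,I)\mapsto(\theta,P)$ is $\mathrm{id}+X_{\sum_{n\le4}U_nI^{-n}}$ up to $O(I^{-2})$, and up to $O(I^{-5})$ if $U_1=U_2=0$ there. Composing the three maps proves the lemma.
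\end{proof}

\begin{rmk}\label{realize}
Any $\alpha_j>0$ with sum $1$, any $\Delta_j$, and any smooth one-sided germs of $K$ at the corners come from a wall. Choose a positive, continuous, $1$-periodic, piecewise smooth function $\eta(s)$ with $\eta(s_j)=1$ and $\eta'(s_j^+)-\eta'(s_j^-)=-\Delta_j$, which solves $\eta''=-K\eta$ on each side near $s_j$. Put $\ell=1/\eta$ and $dt=J\ell^2ds$, where $J^{-1}=\int_0^1\ell^2ds$. Then $J^2\ell^3\ddot\ell=-\eta''/\eta$, and the wall has the required data.
\end{rmk}

\section{Hyperbolic case. Ergodicity of the limiting map}\label{shopf}

Assume \eqref{H}. We use Hopf's method in the form developed for maps with singularities by Sinai and by Liverani and Wojtkowski; see \cite{S,LW}. The usual covering argument is replaced by the structure theorem for sets of finite perimeter.

Call a map $T_k\Psi_k\cdots T_1\Psi_1$ of the cylinder a \emph{model} if the $\Psi_j$ are area preserving homeomorphisms, the differences $\Psi_j-\hat\Phi_j$ are bounded and $\kappa$-Lipschitz, and $\Psi_j^{\pm1}$ have the H\"older property of Lemma \ref{flight}. Here $\kappa>0$ is small and depends only on the matrices $B_j$. Every $\hat F_\omega$ is a model. So is $F_L$ when $K$ is H\"older and $L$ is large.

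Let $\lambda>1$ be the spectral radius of $A$, and fix $1<\mu<\lambda^{1/k}$. Choose the Euclidean structure so that the eigenvectors $e^u,e^s$ of $A$ are orthonormal. All squares have sides parallel to these vectors.

Lift a model to the plane. Let $z_j=(x_j,I_j)$ be the state of $z=z_0$ just after corner $j\in\Z$, and put
\[
d_j(z)=\operatorname{dist}(x_j,\tfrac12+\Z).
\]
The \emph{itinerary} of $z$ is the sequence of integers $x_j-\saw{x_j}$. For any integer sequence $(n_j)$, the corresponding \emph{branch} is the dynamics obtained by replacing $\saw x$ with $x-n_j$ at corner $j$. A branch consists of homeomorphisms of the whole plane which differ from the $B_j$ by $O(\kappa)$-Lipschitz maps.

By the Hadamard--Perron theorem, each branch has a stable graph over $\R e^s$ through each point. Its Lipschitz constant tends to $0$ with $\kappa$, and its points satisfy $|z_j-z_j'|\le C\mu^{-j}|z-z'|$ for $j\ge0$. Unstable graphs have the symmetric properties. For a large constant $C_0$ and $0<r\le1$, let
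\begin{align*}
R^+(r)&=\{z:\ d_j(z)>C_0r\mu^{-j}\text{ for all }j\ge1\},\\
R^-(r)&=\{z:\ d_j(z)>C_0r\mu^{-|j|}\text{ for all }j\le0\}.
\end{align*}
Let $z\in R^+(r)$, and take its stable graph for its own branch. The points $z'$ of this graph over the interval of radius $4r$ about $z$ satisfy
\begin{equation}\label{half}
|x_j(z')-x_j(z)|\le\tfrac12d_j(z)\qquad(j\ge1),
\end{equation}
so they have the same forward itinerary as $z$. Let $W^s_r(z)$ be the part of the graph over the interval of radius $2r$. Define $W^u_r(z)$ for $z\in R^-(r)$ in the same way.

At corner $j$, the image of a bounded set $D$ lies in a band of height $O(1+|j|)$. Since area is preserved,
\begin{equation}\label{meas}
|\{z\in D:\ d_j(z)\le\eps\}|\le C_D(1+|j|)\eps,\qquad |D\setminus R^\pm(r)|\le C_Dr .
\end{equation}

The next lemma is the absolute continuity property of Anosov and Sinai. We include the proof because our phase space has infinite measure.

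\begin{lem}\label{ac}
Let $\mathcal N$ be a null set. For almost every pair $(z,z')\in R^+(r)\times R^-(r')$, the set $W^s_r(z)\cap W^u_{r'}(z')$ does not meet $\mathcal N$.
\end{lem}

\begin{proof}
We may restrict $z$ to a square $Q$ of side $r$, and $z'$ to a square of side $r'$. Consider the stable graphs of the points of $Q\cap R^+(r)$ over the interval of length $5r$ concentric with $Q$. Take two of them, the first through $z$, and join them by two segments $\gamma,\gamma'$ parallel to $e^u$. We claim that $|\gamma'|\le C|\gamma|$.

Iterate both segments by the branch of $z$. Let $n$ be the first index at which one of the images has length at least $C_1r\mu^{-n}$, where $1\ll C_1\ll C_0$. For $j\le n$ both images lie within $CC_1r\mu^{-j}$ of $z_j$, so up to corner $n$ they follow the true dynamics. At corner $n$ their corresponding endpoints are at most $Cr\mu^{-n}$ apart. As $C_1$ is large, the two images have comparable lengths.

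For $1\le j<n$, the derivatives of the next step at any two points of the two images differ by $O(\mu^{-\beta j})$, where $\beta$ is the H\"older exponent. Directions in the unstable cone are contracted towards each other, so the tangent directions also differ by an exponentially small amount. Hence the total expansion factors are comparable, and the claim follows.

Let $\pi^s$ assign to a point on one of these graphs the $e^u$-coordinate of that graph over the center of the interval. By the claim, $\pi^s$ is Lipschitz, and it is bi-Lipschitz on each line parallel to $e^u$. So it sends area on $Q\cap R^+(r)$ to an absolutely continuous measure. Define $\pi^u$ symmetrically. The Lipschitz image $(\pi^s,\pi^u)(\mathcal N)$ is null in $\R^2$. Therefore $(\pi^sz,\pi^uz')$ avoids it for almost every pair.
\end{proof}

We now use the absence of conjugate corners. For the linear dynamics $(B_j)$, let $N_j$ be the line of initial vectors with $x_j=0$. These lines are pairwise distinct, and $N_{j+k}=A^{-1}N_j$. So none of them is an eigenline, and they tend to $\R e^s$ as $j\to+\infty$ and to $\R e^u$ as $j\to-\infty$. Hence the closures of $\{N_j:j\ge1\}$ and $\{N_j:j\le0\}$ have disjoint open neighborhoods $\mathcal C^+$ and $\mathcal C^-$ in the projective line. If $\kappa$ is small, then along every branch
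\begin{equation}\label{trans}
|x_j(z)-x_j(z')|\ge c|z-z'|\quad\text{for all }j\ge1,\text{ whenever }\R(z-z')\notin\mathcal C^+ .
\end{equation}
Indeed, after a bounded number of steps such a difference enters a narrow unstable cone, which is invariant and expanded. The steps before that are close to the linear ones. The same bound holds for $j\le0$ with $\mathcal C^-$.

Call $z$ \emph{future singular} if $x_j(z)\in\frac12+\Z$ for some branch and some $j\ge1$, and \emph{past singular} if this happens for some $j\le0$. By \eqref{trans}, the future singular points form countably many sets all of whose chords lie in $\mathcal C^+$. The past singular points form countably many sets with chords in $\mathcal C^-$. So only countably many points are singular in both directions.

\begin{prp}\label{hopf}
For a model, let $\varphi^+$ and $\varphi^-$ be measurable functions which agree almost everywhere. If $\varphi^+$ is constant on every $W^s_r(z)$ and $\varphi^-$ is constant on every $W^u_r(z)$, then they are constant almost everywhere.
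\end{prp}

\begin{proof}
Let $\Omega=\{\varphi^+>a\}$ for some $a\in\R$, and let $Q$ be a square of side $r$. For $z\in Q\cap R^+(r)$ and $z'\in Q\cap R^-(r)$, the curves $W^s_r(z)$ and $W^u_r(z')$ meet. By Lemma \ref{ac}, $\varphi^+(z)=\varphi^-(z')$ for almost all such pairs. Therefore
\[
\min(|Q\cap\Omega|,|Q\setminus\Omega|)\le|Q\setminus R^+(r)|+|Q\setminus R^-(r)| .
\]
Given a small vector $\xi$, take $r=4|\xi|$ and sum over the squares with vertices on a grid of mesh $r/2$. By \eqref{meas},
\[
\int_D|1_\Omega(z+\xi)-1_\Omega(z)|\,dz\le C_D|\xi|
\]
for every bounded $D$. So $\Omega$ has locally finite perimeter.

Suppose that neither $\Omega$ nor its complement is null. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the reduced boundary of $\Omega$ has positive length, is covered up to zero length by countably many $C^1$ arcs, and at each of its points the blow-ups of $\Omega$ converge to a half-plane. Choose a compact $C^1$ arc $\Gamma$ which meets it in a set of positive length.

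Fix $M$ large in terms of $C_0$, $c$ and $\mathcal C^\pm$. Take $\kappa$ so small that stable and unstable graphs have slope less than $1/(10M)$. Let
\[
Z_N(r)=\{z:\ d_j(z)\le C_0Mr\mu^{-|j|}\text{ for some }|j|>N\}.
\]
By \eqref{meas} and Fubini's theorem,
\[
\int_\Gamma r^{-2}\,|Z_N(r)\cap B(p,2Mr)|\,dp\le\eps_N,
\]
where $\eps_N\to0$ does not depend on $r$. By Fatou's lemma we can find $N$, a point $p$ of the reduced boundary which is not singular in both directions, and a sequence $r\to0$ along which
\begin{equation}\label{tail}
|Z_N(r)\cap B(p,2Mr)|<r^2/4 .
\end{equation}
Assume that $p$ is not past singular; the other case is symmetric. Let $Q$ and $Q'$ be the squares of side $r$ centered at $p$ and at $p+Mre^u$.

Only finitely many itineraries $(n_j)_{|j|\le N}$ occur near $p$. So the functions $d_j$ with $-N\le j\le0$ are bounded below near $p$, and $Q\setminus Z_N(r)\subset R^-(Mr)$ for small $r$.

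Next let $z\in Q'$ and $1\le j\le N$, and compute $x_j(p)$ along the branch of $z$. If $x_j(p)\notin\frac12+\Z$, then $d_j(z)$ is bounded below independently of small $r$. If $x_j(p)\in\frac12+\Z$, then \eqref{trans} gives $d_j(z)\ge cMr/2>C_0r$. Hence $Q'\setminus Z_N(r)\subset R^+(r)$.

For $z\in Q'\setminus Z_N(r)$ and $z'\in Q\setminus Z_N(r)$, the curves $W^s_r(z)$ and $W^u_{Mr}(z')$ meet. By Lemma \ref{ac} and \eqref{tail}, $1_\Omega$ is almost everywhere constant on at least three quarters of $Q$. But the proportion of $\Omega$ in $Q$ tends to $1/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\psi$ be continuous on $\T\times\G$, and let $\psi^\pm$ be the upper limits of its forward and backward Birkhoff averages. They agree almost everywhere. By Fubini's theorem, for almost every $\omega$ the functions $\psi^\pm\circ\pi_\omega$ satisfy the hypotheses of Proposition \ref{hopf} for $\hat F_\omega$. So $\psi^+$ is invariant, modulo null sets, under the translations by $\T\times\R\alpha$. This subgroup is dense, so $\psi^+$ is constant almost everywhere.
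\end{proof}

\section{Elliptic case. Growth of energy}

It is enough to prove escape in one direction of time.

\begin{lem}\label{back}
Almost every point with $|I(F^{-n}z)|\to\infty$ belongs to $\cE$.
\end{lem}

\begin{proof}
Let $Y_R$ be the set of points with $|I|\le R$ all of whose backward iterates have $|I|>R$. The sets $F^nY_R$ are disjoint, so $\sum_n|F^nY_R\cap D|\le|D|$ for every bounded $D$. Hence almost every orbit from $Y_R$ visits $D$ only finitely often. Each point in the statement lies in $F^nY_R$ for some integers $n$ and $R$.
\end{proof}

Let $k=1$ and $\Delta=3$. By symmetry we consider only $I>0$. Put
\[
\zeta=(\zeta_0,\zeta_1,\zeta_2)=(x,\ x+I,\ -2x-I)\bmod1 .
\]
This is a point of the two-torus $\mathcal T=\{\zeta_0+\zeta_1+\zeta_2=0\}$, and it is uniformly distributed on each band of height one. The map $\hat F=\hat F_0$ permutes the $\zeta_i$ cyclically, and
\[
\hat F^3(x,I)=(x,\ I-3e),\qquad e=\saw{\zeta_0}+\saw{\zeta_1}+\saw{\zeta_2}.
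\]
The lines $\zeta_i=\frac12$ cut $\mathcal T$ into three regions. In the \emph{hexagon} $e=0$. In the \emph{rising triangle} $e=-1$ and all $\saw{\zeta_i}<0$. In the \emph{falling triangle} $e=1$ and all $\saw{\zeta_i}>0$.

Let $\nu=1$ in case (a) and $\nu=3$ in case (b), and put $H=\sum_ib_\nu(\saw{\zeta_i})$. Modulo $\Z^2$ the map $T_1$ is linear. So, to first order, three applications of Lemma \ref{fine} add up the three cyclic images of $h$. The leading contributions of the term $c_1/(2I^2)$ cancel, because $\mathrm{Id}+A+A^2=0$. We obtain
\begin{align}
\zeta(F^3z)&=\zeta+\sigma I^{-\nu}X_H(\zeta)+O(I^{-\nu-1}),\label{slow}\\
I(F^3z)&=I-3\big(\saw{x_1}+\saw{x_2}+\saw{x_3}\big)+O(I^{-\nu}),\label{gain}
\end{align}
where $(x_3,x_1,x_2)=\zeta+O(I^{-\nu})$. The constant $\sigma$ is a nonzero multiple of the jump of $K^{(\nu-1)}$, so $\sigma\ne0$. Outside an $O(I^{-\nu})$-neighborhood of the lines $\zeta_i=\frac12$, the gain in \eqref{gain} is $-3e+O(I^{-\nu})$. The same formulas with opposite signs hold for $F^{-3}$. In this section a \emph{step} is an application of $F^3$.

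\begin{proof}[Proof of Theorem \ref{t3}(a)]
Here $H$ is $C^{1,1}$. It is positive in the rising triangle and negative in the falling one. In the hexagon it equals $3y_0y_1y_2$, where $y_i=\saw{\zeta_i}$. At a critical point the $y_i^2$ are equal, so the critical points are $0$ and $\pm(\frac13,\frac13,\frac13)$.

Let $\mathcal K\subset\operatorname{int}\mathcal K'$ be compact intervals in $(0,\max H)$. The orbits of $\sigma X_H$ with $H\in\mathcal K'$ are periodic, with bounded periods. They avoid the closed falling triangle, and meet the lines $\zeta_i=\frac12$ in finitely many points. None of them stays in the closed hexagon, because $y_0y_1y_2$ has no closed level curve on the plane $\sum y_i=0$. By compactness, each spends a time at least $c>0$ per period in the rising triangle.

Formula \eqref{slow} is an Euler scheme for this Lipschitz flow, with time step $1/I$. Start with $H\in\mathcal K'$ and $I$ large. One period takes $O(I)$ steps, during which $I$ changes by a bounded factor and $\zeta$ stays close to the flow. By \eqref{gain}, $\log I$ grows by at least $c$ over the period. The value of $H$ changes by $O(I^{-2})$ per step, so by $O(1/I)$ over the period. These errors form a geometric series. Hence every point with $H\in\mathcal K$ and $I$ large enough keeps $H\in\mathcal K'$ forever and escapes.

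In the same way, points with $-H\in\mathcal K$ and $I$ large escape in backward time. Apply Lemma \ref{back} and let $\mathcal K$ exhaust $(0,\max H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
Near each large integer height $m$ we discard a set of area $O(m^{-9/8})$, and we show that every other point escapes in forward or in backward time. By Lemma \ref{back} this proves the theorem.

\emph{The triangles.} Discard the points within $m^{-3/2}$ of the lines $\zeta_i=\frac12$. A remaining point of the rising triangle gains about $3$ at each step. By \eqref{slow} its total displacement in $\mathcal T$ is $O(\sum_{n\ge m}n^{-3})=O(m^{-2})$. So it never approaches the lines, and it escapes. Similarly, the remaining points of the falling triangle escape in backward time.

\emph{An approximate integral.} The hexagon at height $m$ consists of the points
\[
x=y_0,\quad I=m+y_1-y_0,\qquad\text{with }y_0+y_1+y_2=0,\ |y_i|<\tfrac12 .
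\]
The map $\hat F$ permutes the $y_i$ cyclically. At distance more than $Cm^{-3}$ from the boundary, Lemma \ref{fine} gives $F^3=\mathrm{id}+X_{h+h\circ\hat F+h\circ\hat F^2}+O(m^{-5})$. Expand in powers of $1/m$, and use that $U_3$ is odd, $U_4$ is even and $\sum(y_{i+1}-y_i)=0$. This gives
\begin{equation}\label{hex}
F^3=\mathrm{id}+\sigma m^{-3}X_{H_m}+O(m^{-5}),\qquad H_m=H+G/m,
\end{equation}
where $G$ is an even, cyclically invariant polynomial, normalized by $G(0)=0$. The six vertices are the cyclic images of $\pm(\frac12,-\frac12,0)$, and $H$ vanishes there. Therefore $H_m$ takes \emph{the same value} $a_m$ at all six vertices.

Let $\rho^2=\sum y_i^2\le\frac12$. For a suitable polar angle $\phi$,
\[
H=-\tfrac52(1-\rho^2)\,y_0y_1y_2=f(\rho)\sin3\phi,\qquad f=\text{const}\cdot\rho^3(1-\rho^2),
\]
with a positive constant. On the hexagon $f\asymp\rho^3$ and $f'\asymp\rho^2$.

On the side $y=(\frac12,-\frac14+t,-\frac14-t)$ we have $H=-\frac54p(\frac12+2p)$, where $p=\frac1{16}-t^2$. So on the boundary $|H|$ is comparable to the distance from the vertices. The normal component of $X_H$ is the tangential derivative of $H$, so its size is comparable to the distance from the midpoint of the side. Also, $H<0$ on the three sides which border the rising triangle, and $H>0$ on the other three. Since $G$ is Lipschitz,
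\begin{equation}\label{bdry}
H_m-a_m=(1+O(1/m))H\quad\text{on the boundary.}
\end{equation}

Put $\eps=m^{-7/4}$, and let $H_*$ be the maximum of $|H|$ on the closed hexagon. Discard the points where
\[
|H_m|\le\eps,\qquad|H_m-a_m|\le\eps,\qquad\text{or}\qquad|H|\ge H_*-m^{-3/4}.
\]
The third set consists of caps at the midpoints of the sides, and has area $O(m^{-9/8})$. To bound the first two, note that $|\nabla H_m|\asymp\rho^2$ for $\rho\gg1/m$. The level curves of $H_m$ are algebraic of bounded degree, so they have length $O(\rho)$ in the disk of radius $\rho$. Apply the coarea formula on dyadic annuli with $\rho\ge\eps^{1/3}$, and add the central disk. This bounds the area by $O(\eps^{2/3})=O(m^{-7/6})$.

\emph{Crossing the hexagon.} Follow a remaining point, in either direction of time, as long as \eqref{hex} applies and $|H_m|\ge\eps/2$. Then $\rho\ge c\eps^{1/3}\gg1/m$. Let $Y=\rho^3\cos3\phi$. The derivative of $Y$ along $X_H$ is a nonzero constant times
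\[
\rho^{-1}\big(9\rho^2f\cos^23\phi+3\rho^3f'\sin^23\phi\big)\asymp\rho^4 .
\]
So, by \eqref{hex}, $Y$ is monotone along the orbit, with increments of size at least $c\rho^4m^{-3}$. The increments of $H_m$ are $O(\rho^2m^{-5})$. Since $\rho^3\ge|Y|$, and $\rho$ changes by a factor close to $1$ in one step, the total change of $H_m$ is at most
\[
Cm^{-2}\int_{-1}^1|Y|^{-2/3}\,dY=O(m^{-2})\ll\eps .
\]
Thus the condition $|H_m|\ge\eps/2$ persists, and after finitely many steps the orbit comes within $Cm^{-3}$ of the boundary.

\emph{Leaving the hexagon.} Suppose that $H_m<a_m$ at the initial point, and follow it forward to its first such approach. By \eqref{bdry} this happens at a side of the rising triangle, at distance at least $c\eps$ from the vertices. Since $H$ has changed by $O(1/m)$, the distance from the midpoint is at least $cm^{-3/8}$. So the normal component of $\sigma X_H$ there has size at least $cm^{-3/8}$. It points out of the hexagon, because the last step moved towards this side.

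While the orbit stays within $m^{-15/8}$ of this place, \eqref{slow} shows that each step moves it at least $cm^{-3/8}I^{-3}$ in that normal direction. After $O(m^{3/8})$ steps it is deeper than $Cm^{-3}$ in the rising triangle. From then on it gains about $3$ at each step. Its total displacement is $O(m^{-2})$, so it does stay within $m^{-15/8}$, and it escapes.

If $H_m>a_m$, the same argument in backward time leads into the falling triangle, and the point escapes in backward time.
\end{proof}

\section{Hyperbolic case. Measure of escaping orbits}

Let $g(x,\omega)$ be the $I$-coordinate of $\hat F_\omega(x,0)$. The increment of $I$ along an orbit of $\hat F_\omega$ is a Birkhoff sum $S_ng$ for $\tilde F$. We have $g=-\sum_j\Delta_j\saw{x_j}$, and each $x_j$ is uniformly distributed, so $g$ has mean zero.

The next lemma plays the role of the recurrence criterion of \cite{DSD}. It needs neither periodicity nor hyperbolicity.

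\begin{lem}\label{flux}
Suppose that $S_ng/n\to0$ almost everywhere. Let $f=T_k\Psi_k\cdots T_1\Psi_1$ be injective and area preserving for large $I$. Suppose that, for some $\omega\in\G$, $\Psi_j-\hat\Phi_{j,\omega}\to0$ uniformly as $I\to+\infty$. Then the points with $I(f^nz)\to+\infty$ form a null set.
\end{lem}

\begin{proof}
Suppose not. Let $C$ bound the change of $I$ in one period. For some large $R$, the set $Y$ of escaping points with $I(z)\le R$ and $I(f^nz)>R$ for all $n\ge1$ has area $w\in(0,\infty)$. The sets $f^nY$ are pairwise disjoint.

Let $L>R$ and $N>C$. For $z\in Y$, let $b$ be the first time at which $I>L+N$, and let $a$ be the last time before $b$ at which $I\le L$. The points $f^nz$ with $a<n<b$ lie in a band of area $N$, so
\[
\int_Y(b-a-1)\le N .
\]
Hence $b-a\le n_N:=\lceil2N/w\rceil+1$ on at least half of $Y$. The map $z\mapsto f^az$ is injective and preserves area. So in the band $\{L-C\le I\le L\}$, the points whose action rises by at least $N$ within $n_N$ periods have area at least $w/2$.

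Given $\omega'\in\G$, let $L\to\infty$ along a sequence with $\omega+L\alpha\to\omega'$. After translation by $L$, the iterates of $f$ converge to those of $\hat F_{\omega'}$ at every point whose limiting orbit avoids the discontinuities. By Fatou's lemma the same lower bound holds for $\hat F_{\omega'}$ in $\{-C\le I\le0\}$. Integrating over $\omega'$, we find that
\[
\Big\{\max_{n\le n_N}S_ng\ge N\Big\}
\]
has Haar measure at least $w/(2C)$ for every $N$. But $n_N=O(N)$, so this maximum is $o(N)$ almost everywhere. This is a contradiction.
\end{proof}

The same statement holds at $I=-\infty$, by symmetry.

\begin{prp}\label{erg}
Assume \eqref{H}. For every $\omega\in\G$, the map $\hat F_\omega$ is conservative and ergodic. So is $F_L$, if $K$ is H\"older and $L$ is large.
\end{prp}

\begin{proof}
As in Lemma \ref{back}, almost every orbit from a wandering set has $|I|\to\infty$. Since the steps are bounded, $I\to+\infty$ or $I\to-\infty$. By Theorem \ref{t2} and Lemma \ref{flux} such orbits form a null set. So the map is conservative.

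Let $\psi$ be Lipschitz with compact support, and let $\psi_0=(1+I^2)^{-1}$. By Hopf's ratio ergodic theorem \cite{A}, the forward and backward ratios $S_n\psi/S_n\psi_0$ converge almost everywhere to the same function. It is the conditional expectation of $\psi/\psi_0$, for the measure $\psi_0\,dx\,dI$, given the invariant sets.

Let $\varphi^\pm$ be the upper limits of these ratios where the denominators diverge, and $0$ elsewhere. Along a stable curve the forward sums differ by bounded amounts, and similarly for the backward sums along an unstable curve. So Proposition \ref{hopf} applies, and the conditional expectation is constant. As such $\psi$ are dense in $L^1$, the map is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Part (a) follows from Theorems \ref{t1} and \ref{t2} and Lemma \ref{flux}.

For (b), fix a large $L$. By Proposition \ref{erg}, almost every orbit of $F_L$ enters $\{I<2L+C\}$. Until then it is an orbit of $F$. So almost every orbit of $F$ enters $\{|I|<2L+C\}$. Since $F$ preserves null sets, almost every orbit does so infinitely often.
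\end{proof}

\section{Hyperbolic case. Dimension of escaping orbits}

Assume \eqref{H}. As in \cite{DSD}, we build Cantor sets on unstable curves. We use Proposition \ref{erg} in place of the Central Limit Theorem. An \emph{unstable segment} is a segment parallel to $e^u$. The first lemma is a simple form of the Growth Lemma; compare \cite{C}.

\begin{lem}\label{growth}
For every map $\hat F_\omega$, almost every point of every unstable segment $\gamma$ belongs to $R^+(r)$ for some $r>0$.
\end{lem}

\begin{proof}
Fix $m$ with $km+1<\lambda^m$. Along each branch, $x_j$ is an affine function of $(z,\omega)$, and its linear part does not depend on the branch. A vertical translation only changes $\omega$, so we may keep $(z,\omega)$ in a compact set. There the discontinuities of $\hat F_\omega^m$ lie in $km$ finite families of parallel hyperplanes, all transversal to $e^u$. So there is $\delta_m>0$, independent of $\omega$, such that $\hat F^m_\omega$ cuts any unstable segment of length at most $\delta_m$ into at most $km+1$ intervals.

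Let $p_n$ be the number of intervals into which $\hat F^n_\omega$ cuts $\gamma$. Then
\[
p_{n+m}\le(km+1)\big(p_n+\lambda^n|\gamma|/\delta_m\big),
\]
so $p_n\le C\lambda^n$. For $k(n-1)<j\le kn$, the function $x_j$ is affine on each of these intervals, has slope at least $c\lambda^n$ in absolute value, and does not cross $\frac12+\Z$. Hence $|\{z\in\gamma:\ d_j(z)\le\eps\}|\le C\eps$ for all $j\ge1$. Summing over $j$ gives $|\gamma\setminus R^+(r)|\le Cr$.
\end{proof}

\begin{lem}\label{steer}
There is $\delta\in(0,1)$ such that the following holds for every $\omega$ and every unstable segment $\gamma$. For almost every $z\in\gamma$ there are arbitrarily large $n$ for which the closed interval of length $\delta\lambda^{-n}$ centered at $z$ avoids the discontinuities of $\hat F_\omega^n$, and its image lies at least $2$ higher than all of $\gamma$. The same is true with ``lower'' in place of ``higher''.
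\end{lem}

\begin{proof}
For the maps $\hat F_\omega$, the bounds \eqref{meas} are uniform over $\omega$ and over bands of height one. So there is $r_0>0$ such that $R^-(r_0)$ has positive area in each such band. Choose a band far above $\gamma$. By Proposition \ref{erg}, almost every orbit visits the part of $R^-(r_0)$ in this band infinitely often.

Here the stable curves are parallel segments. By Lemma \ref{growth} and Fubini's theorem, almost every $z\in\gamma$ has a point $z'\in W^s_r(z)$ with such an orbit. If $n$ is the time of a visit, then \eqref{half} gives
\[
d_j(z)\ge\tfrac23d_j(z')\ge\tfrac23C_0r_0\,\mu^{-(kn-j)}\qquad(1\le j\le kn).
\]
At corner $j$, the image of our interval under the branch of $z$ has length at most $C\delta\mu^{-(kn-j)}$. If $\delta$ is small in terms of $r_0$, the interval is never cut. Its final image lies near the chosen band. For the second statement choose a band far below $\gamma$.
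\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Fix a small $\eta>0$. Call a curve \emph{admissible} if it is a graph with Lipschitz constant at most $\kappa_1$ over a closed interval of length $\delta$ in $\R e^u$. We measure its subarcs by their projections to $\R e^u$.

We claim that there are $\kappa_1$, $L_1$ and $n_*$ with the following property. Given an admissible curve $\gamma\subset\{I\ge L_1\}$ and a direction, up or down, there are finitely many disjoint closed subarcs $\gamma_i$ and times $1\le n_i\le n_*$ such that:
\begin{enumerate}[(i)]
\item $F^{n_i}$ is continuous on $\gamma_i$, expands it by at most $((1+\eta)\lambda)^{n_i}$, and maps it onto an admissible curve;
\item this curve is at least $1$ higher (respectively lower) than all of $\gamma$;
\item $\sum_i\lambda^{-n_i}\ge1-\eta$.
\end{enumerate}
First take a map $\hat F_\omega$ and an unstable segment of length $\delta$. Lemma \ref{steer} and Vitali's covering theorem give such a finite family in the interior of the segment, with $2$ in place of $1$ in (ii). Its intervals are at positive distance from each other and from the discontinuities. So the family persists, with the same times and slightly moved endpoints, under small changes of $\omega$ and of the position, and under small Lipschitz perturbations of the segment and of the maps $\hat\Phi_{j,\omega}$. Modulo vertical translation, the pairs formed by $\omega$ and a segment make up a compact space. So finitely many families suffice, and this fixes $n_*$ and $\kappa_1$. By Theorem \ref{t1} we can then take $L_1$ so large that $F$ is a sufficiently small perturbation and preserves the cone of slope $\kappa_1$. This proves the claim.

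Let $c=1/n_*$. Start from any unstable segment of length $\delta$ which begins within distance $1$ of the height $I_0^*$, and apply the claim repeatedly. For a curve reached at time $n$, choose ``up'' if its lowest point is below $I_n^*$, and ``down'' otherwise. In one stage $I^*_n$ changes by at most $1$, while the curve moves by between $1$ and $Cn_*$ in the chosen direction. So all the orbits stay within some $R=O(n_*)$ of $I_n^*$. Taking $L=L_1+R$, the construction never stops.

We obtain a Cantor set in the initial segment. Divide the mass of each arc among its children in proportion to $\lambda^{-n_i}$. Put $\lambda_\pm=(1\pm\eta)\lambda$. By (i) and (iii), an arc with total time $n$ has mass at most $\lambda_-^{-n}$ and length at least $\delta\lambda_+^{-n}$. The arcs at which the total time first reaches $n$ are disjoint, cover the Cantor set, and have length at least $\delta\lambda_+^{-n-n_*}$. So any interval of length $\lambda_+^{-n}$ has mass at most $C\lambda_-^{-n}$. By the mass distribution principle, the Cantor set has dimension at least $\log\lambda_-/\log\lambda_+$.

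Marstrand's slicing theorem \cite[Chapter 7]{Fa} says that a plane set has dimension at least $1+d$ if it meets each line of an interval of parallel lines in a set of dimension at least $d$. So the set in the theorem has dimension at least $1+\log\lambda_-/\log\lambda_+$. This exceeds $2-\eps$ for small $\eta$.

For the last assertions take $I_n^*=L+cn$, or $I^*_n=L$, or a sequence which returns to $L$ between higher and higher excursions. Then let $\eps\to0$.
\end{proof}

\section{Hyperbolic case. Conjugate corners}

\begin{proof}[Proof of Theorem \ref{t6}]
For the map $\hat F_0$, describe the state at the start of the $j$-th interval by a triple $(m,a,b)\in\Z\times[-\frac12,\frac12)^2$, where
\[
a=\saw x,\qquad a+\alpha_jI=m+b .
\]
We ignore the null set on which a coordinate equals $-\frac12$. Suppose that $\Delta_j=\alpha_j^{-1}+\alpha_{j+1}^{-1}$, and let $\rho=\alpha_{j+1}/\alpha_j$. After the corner, $\alpha_{j+1}I=\rho(m-a)-b$. So the next triple is
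\[
S_\rho(m,a,b)=(m',b,b'),\qquad\text{where }m'+b'=\rho(m-a).
\]
By Remark \ref{realize}, every word $S_{\rho_k}\cdots S_{\rho_1}$ with $\rho_1\cdots\rho_k=1$ is the map $\hat F_0$ of a piecewise $C^\infty$ wall for which $K$ vanishes near the corners.

Direct substitution gives three facts.
\begin{enumerate}[(i)]
\item $S_1(m,a,b)=(m,b,-a)$, and $S_\rho^{-1}=S_1^3S_{1/\rho}S_1^3$.
\item $S_{1/3}S_3$ preserves $m$ and has linear part $\operatorname{diag}(-3,-\frac13)$. It is a baker's map on each square.
\item $S_1S_{1/2}S_1S_2(m,a,b)=(m+i,a,b)$, where $i$ is the integer nearest to $-2a$.
\end{enumerate}
Take the wall with $14$ corners given by
\[
\hat F_0=(S_1S_{1/2}S_1S_2)\,S_5^{-1}\,(S_{1/3}S_3)\,S_5 .
\]
Then $\tr A=-10/3$. Let
\[
\Pi_m=\{m\}\times(-\tfrac12,-\tfrac3{10})\times(-\tfrac12,\tfrac12).
\]
This rectangle is the preimage under $S_5$ of the square with first coordinate $5m+2$. By (ii), the map $S_5^{-1}S_{1/3}S_3S_5$ preserves it. By (iii), $\hat F_0\Pi_m=\Pi_{m+1}$.

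Lemma \ref{fine} gives $\Phi_j=\hat\Phi_j+O(I^{-3})$. So $F$ maps a point of $\Pi_m$ into $\Pi_{m+1}$, unless its limiting orbit passes within $Cm^{-3}$ of a discontinuity or ends within $Cm^{-3}$ of $\partial\Pi_{m+1}$. These exceptions have area $O(m^{-3})$. Since $F$ preserves area, the points of $\Pi_m$ with $F^nz\in\Pi_{m+n}$ for all $n\ge0$ have area at least $|\Pi_m|-O(m^{-2})$. The $\Pi_m$ are disjoint and have equal positive areas, so $\mes(\cE)=\infty$.
\end{proof}

\section{Conclusions}

With finitely many jumps, a hyperbolic linear part forces recurrence unless two corners are conjugate, and the arithmetic of the jump times plays no role. At the other extreme, a single elliptic jump can make all initial conditions escape outside a set of finite measure.

Several questions are not answered here. We have not proved a Brownian limit for several jumps, nor a limit law for the time needed to fall below the threshold. Theorem \ref{t5} gives the dimension of the oscillatory orbits but not their measure. In the elliptic case, Theorem \ref{t3} concerns only $\Delta=3$, and we do not address the expectation in \cite{DSD} that stable escaping orbits exist for arbitrarily small $\Delta>0$. Finally, we do not know whether $\mes(\cE)=0$ for typical elliptic parameters when $k\ge2$. By Lemma \ref{flux}, it would suffice to show that the limiting map has zero drift almost everywhere.

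\end{document}
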